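\documentclass[11pt]{amsart}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\DeclareMathOperator{\trdeg}{trdeg}
\DeclareMathOperator{\hcodim}{hcodim}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Lie}{Lie}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\dR}{\mathrm{dR}}

\begin{document}

\title{A local proof of Kreutz's bound for geometric Hodge structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kreutz proved that the transcendence degree of a Hodge structure coming from
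geometry is at least its horizontal codimension, provided that Hodge cycles are
motivated and that Andr\'e's generalized period conjecture holds. His proof uses
the algebraicity of images of period maps and the theorem of the fixed part for
motives. We give a short proof which needs neither: it suffices to move along a
fiber of a local period map until one coordinate becomes algebraic. The
assumption that Hodge cycles are motivated also turns out to be unnecessary.
\end{abstract}

\maketitle

\section*{Introduction}

The cohomology groups of smooth projective complex varieties, and more generally
the Betti realizations of pure motives over $\C$, are polarizable $\Q$-Hodge
structures. Following \cite{Kreutz}, we say that a Hodge structure \emph{comes
from geometry} if, up to isomorphism, it is obtained in this way from an Andr\'e
motive. Because of Griffiths transversality, many polarizable Hodge structures
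are not of this kind, and Grothendieck asked for intrinsic necessary conditions
\cite[p.~300, footnote]{Grothendieck}.

\subsection{Kreutz's condition}

Kreutz proposed such a condition in \cite[Conjecture 0.4]{Kreutz}. It compares
the transcendence degree $\trdeg H$ of the Hodge filtration with the codimension
$\hcodim H$ of the horizontal directions in the Mumford--Tate domain of $H$
(cf.\ Definition \ref{definvariants}). This note contains a short proof of the
following statement.

\begin{thm}[Theorem \ref{thmmain}]\label{thmintro}
Andr\'e's generalized period conjecture \ref{conjperiod} implies that
$$\trdeg H \ge \hcodim H$$
for every $\Q$-Hodge structure $H$ coming from geometry.
\end{thm}

The main theorem of \cite{Kreutz} (Theorems 0.7 and 3.3 there) is the same
inequality, under the additional hypothesis that Hodge cycles are motivated.

\subsection{Idea of proof}

Among all motives with Hodge realization $H$, choose a motive $M$ whose base
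field $K\subset\C$ has the least transcendence degree. Let $\m$ be the Lie
algebra of its motivic Galois group. There are two steps.

\begin{enumerate}[(i)]
\item The period conjecture and a dimension count give
$\trdeg H \ge \sum_{i\ge 1}\dim\m^{-i,i}-\trdeg_\Q K$
(cf.\ Proposition \ref{propperiods}).
\item We have $\trdeg_\Q K\le\dim\m^{-1,1}$ (cf.\ Proposition \ref{propdescent}).
To see this, deform $M$ by letting a transcendence basis of $K$ vary in a small
ball. The period map on the ball has rank at most $\dim\m^{-1,1}$. If there were
more parameters than that, we could move them, keeping $H$ fixed, until one of
them became algebraic. This would contradict the choice of $K$.
\end{enumerate}
Hence $\trdeg H\ge\sum_{i\ge2}\dim\m^{-i,i}$. This sum is at least $\hcodim H$,
since $\m$ contains the Mumford--Tate Lie algebra.

\subsection{Relation to earlier work}

The division into a period estimate and a bound for the base field is due to
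Kreutz, as is the idea of deriving the latter from spreading out and Griffiths
transversality. Step (i) is \cite[Theorem 2.5]{Kreutz}, which for abelian
varieties goes back to Andr\'e \cite[23.4.4]{AndreBook}; we include a proof.

The simplification lies in step (ii). Kreutz descends a \emph{given} motive to a
small field \cite[Proposition 3.1]{Kreutz}. For this he uses the theorem of
Bakker--Brunebarbe--Tsimerman \cite{BBT} on the algebraicity of period images, a
model over $\overline\Q$ of the image up to a quasi-finite map, and Andr\'e's
theorem of the fixed part \cite[Th\'eor\`eme 0.5]{AndreIHES}. We keep track of
the Hodge structure only, and so we do not need to know that the fibers of the
period map are algebraic or that the motive is constant along them. Those three
ingredients are replaced by the semicontinuity of fiber dimension and the open
mapping theorem. Moreover, both steps are carried out with the motivic Galois
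group, so there is no need to identify it with the Mumford--Tate group.

Minimizing the transcendence degree of a field of definition before spreading
out is a known device. Klingler and Tayou \cite{KT} use it, together with the
algebraicity of period images, in their work on the Zilber--Pink conjecture. The
bound for the rank of the period map is a standard computation
(cf.\ \cite{GGK}), which we also include.

\section{Hodge structures and motives}

\subsection{The two invariants}

Let $H$ be a pure $\Q$-Hodge structure with Hodge filtration $F^\bullet$ on
$H_\C$. Its Mumford--Tate group $G$ is the $\Q$-Zariski closure in $\GL(H)$ of
the image of the Deligne torus. The Lie algebra of any $\Q$-subgroup of $\GL(H)$
containing $G$ is stable under this torus, and is therefore a Hodge substructure
of the weight zero Hodge structure $\End(H)$. This applies in particular to
$\g:=\Lie G$.

\begin{defn}[{\cite[\S1.1]{Kreutz}}]\label{definvariants}
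\begin{enumerate}[(i)]
\item The \emph{transcendence degree} $\trdeg H$ is the minimum of $\trdeg_\Q L$
over all subfields $L\subset\C$ such that $F^\bullet$ is induced by a filtration
of $H\otimes_\Q L$.
\item The \emph{horizontal codimension} is
$\hcodim H:=\dim\g_\C/F^{-1}\g=\sum_{i\ge2}\dim\g^{-i,i}$.
\end{enumerate}
\end{defn}

\subsection{Motives and their periods}\label{secmotives}

We recall what we need from \cite[\S\S2 and 4]{AndreIHES}. Let $X$ be smooth and
projective over a subfield $K\subset\C$. The \emph{motivated classes} in
$H^*(X(\C),\Q)$ are the $\Q$-linear combinations of the classes
\begin{equation}\label{eqmotivated}
\mathrm{pr}_{X*}(\alpha\cup *\beta).
\end{equation}
Here $\alpha,\beta$ are algebraic cycles on $X\times Y$ for some smooth projective
$K$-variety $Y$, and $*$ is the Lefschetz involution of a product polarization,
given in each degree by the hard Lefschetz isomorphism or its inverse. Motivated
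classes are Hodge classes.

An \emph{Andr\'e motive} $M=(X,p,n)$ over $K$ is given by such an $X$, an
idempotent motivated self-correspondence $p$ of degree zero, and a Tate twist $n$.
Its Hodge realization is $H=pH^*(X(\C),\Q)(n)$. Only finitely many polarized
varieties and cycles are involved, so every motive over $\C$ is the base change
of a motive over a finitely generated subfield. To simplify notation we take $H$
to be pure (cf.\ Remark \ref{rmkfinal}).

Andr\'e motives over $K$ form a semisimple Tannakian category. The \emph{motivic
Galois group} $G_M\subset\GL(H)$, that is, the Tannaka group of $M$ for the Betti
realization, is therefore reductive. A reductive subgroup of $\GL(H)$ is the
stabilizer of finitely many tensors \cite[Proposition 3.1]{Deligne}, so we can
write
\begin{equation}\label{eqtensors}
G_M=\{g\in\GL(H) : g\tau_j=\tau_j \text{ for } j=1,\dots,k\},
\qquad \tau_j\in H^{\otimes a_j}\otimes (H^\vee)^{\otimes b_j}.
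\end{equation}
Being $G_M$-invariant, the $\tau_j$ come from morphisms out of the unit motive.
Thus they have type $(0,0)$, and the K\"unneth formula and Poincar\'e duality
identify them with motivated classes on powers of $X$. In particular
$G\subset G_M$. Setting $\m:=\Lie G_M$, we get inclusions of Hodge structures
\begin{equation}\label{eqinclusion}
\g\subset\m\subset\End(H).
\end{equation}

The de Rham realization $M_\dR$ is a $K$-vector space with a filtration
$F^\bullet_\dR$, which the comparison isomorphism
$c_M\colon M_\dR\otimes_K\C\to H_\C$ carries to $F^\bullet$. The tensor
isomorphisms from the de Rham to the Betti realization, on the Tannakian category
generated by $M$, form a closed $K$-subvariety
$\Omega_M\subset\mathrm{Isom}(M_\dR,H\otimes_\Q K)$. It is a torsor under
$G_{M,K}$, and $\Omega_M(\C)=G_M(\C)\,c_M$. We write $K(c_M)\subset\C$ for the
field generated over $K$ by the periods, i.e.\ the matrix entries of $c_M$ in
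bases of $M_\dR$ and $H$.

\begin{conj}[{Andr\'e's generalized period conjecture, \cite[23.4.1]{AndreBook}}]
\label{conjperiod}
For every Andr\'e motive $M$ over a finitely generated field $K\subset\C$,
$$\trdeg_\Q K(c_M)\ge\dim G_M.$$
\end{conj}

\section{Periods and the Hodge filtration}

The period conjecture enters only through the following count.

\begin{prop}[{cf.\ \cite[23.4.4]{AndreBook}, \cite[Theorem 2.5]{Kreutz}}]
\label{propperiods}
Suppose that Conjecture \ref{conjperiod} holds for a motive $M$ over a finitely
generated field $K\subset\C$. Then its Hodge realization $H$ satisfies
$$\trdeg H\ge\dim\m_\C/F^0\m-\trdeg_\Q K.$$
\end{prop}

\begin{proof}
Choose a field of definition $L\subset\C$ of $F^\bullet$ with
$\trdeg_\Q L=\trdeg H$. The points of $\Omega_M$ carrying $F^\bullet_\dR$ to
$F^\bullet$ form a closed subvariety $Z$ defined over the compositum $KL$. We
have $Z(\C)=P\,c_M$, where $P\subset G_M(\C)$ is the stabilizer of $F^\bullet$.
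As $\Lie P=F^0\m$, the point $c_M$ lies on a $KL$-variety of dimension
$\dim F^0\m$. Therefore
\[
\dim\m_\C\le\trdeg_\Q KL(c_M)\le\trdeg_\Q K+\trdeg H+\dim F^0\m.\qedhere
\]
\end{proof}

\section{Geometric Hodge structures}

\subsection{Lowering the transcendence degree of the base field}

We use two classical theorems.

\begin{enumerate}[(a)]
\item \emph{Griffiths' theorem} \cite[\S10.2]{Voisin}. For a smooth projective
family over a ball $U$, the Hodge filtration $F_u^\bullet$ on a cohomology group
$V$ of the fibers is a holomorphic function of $u\in U$. Its differential at $u$
takes values in the subspace $F_u^{-1}\End(V)/F_u^0\End(V)$ of the tangent space
of the flag variety.
\item \emph{Semicontinuity of fiber dimension} \cite[\S3.4]{Fischer}. For a
holomorphic map $\varphi$ of complex manifolds, the function
$u\mapsto\dim_u\varphi^{-1}(\varphi(u))$ is upper semicontinuous.
\end{enumerate}

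The next statement does not depend on any conjecture.

\begin{prop}\label{propdescent}
Let $H$ be the Hodge realization of a motive $M$ over a finitely generated field
$K\subset\C$, and suppose that
$$d:=\trdeg_\Q K>\dim\m^{-1,1}.$$
Then $H$ is also the Hodge realization of a motive over a finitely generated
subfield of $\C$ of transcendence degree less than $d$.
\end{prop}

\begin{proof}
\emph{Spreading out.} Write $M=(X,p,n)$, choose tensors $\tau_j$ as in
\eqref{eqtensors}, and express $p$ and the $\tau_j$ through classes of the form
\eqref{eqmotivated}. Let $S$ be a smooth integral $\Q$-variety with function
field $K$. The inclusion $K\subset\C$ is a point $s\in S(\C)$ above the generic
point. After shrinking $S$, there is an \'etale map
$t=(t_1,\dots,t_d)\colon S\to\mathbb{A}^d_\Q$, the finitely many polarized
varieties involved extend to smooth projective polarized families over $S$, and
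the cycles extend to cycles with components flat over $S$. Let $U\subset S(\C)$
be a neighborhood of $s$ which $t$ maps isomorphically onto a ball.

We identify the cohomology of the fibers over $U$ by parallel transport. The
classes of the cycles and of the polarizations are then constant. Hence so are
the Lefschetz involutions and the classes \eqref{eqmotivated}. For every
$u\in U$, the classes $p$ and $\tau_j$ are thus motivated on powers of the fiber
$X_u$, viewed as a variety over the residue field $\Q(u)\subset\C$. We obtain a
motive $M_u=(X_u,p,n)$ over $\Q(u)$. Its Hodge realization $H_u$ is a Hodge
structure on the vector space $H$ for which all $\tau_j$ have type $(0,0)$, and
$H_s=H$.

In particular, $\m$ underlies a Hodge substructure $\m_u\subset\End(H_u)$. The
number $\dim\m_u^{-1,1}$ is the trace of a projector on $\m_\C$ depending
continuously on $u$, so it is constant.

\emph{The rank of the period map.} Let $\varphi$ be the map
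$u\mapsto F_u^\bullet$ from $U$ to the variety of flags in $H_\C$. By (a), applied
to the direct summand cut out by $p$, it is holomorphic, and each vector in the
image of $d\varphi_u$ is represented by an element $\theta\in\End(H_u)^{-1,1}$.
This means that there are holomorphic arcs $u(z)$ in $U$ and $g(z)$ in
$\GL(H_\C)$ with
$$u(0)=u,\qquad g(0)=1,\qquad g'(0)=\theta,\qquad
F^\bullet_{u(z)}=g(z)F^\bullet_u.$$
From $\tau_j\in F^0_{u(z)}$ we get $g(z)^{-1}\tau_j\in F^0_u$, and differentiating
gives $\theta\tau_j\in F^0_u$. But $\theta\tau_j$ has type $(-1,1)$, so it is zero.
By \eqref{eqtensors}, it follows that $\theta\in\m_u^{-1,1}$. Hence $\varphi$ has
rank at most $\dim\m^{-1,1}<d$ at every point of $U$.

\emph{Moving in the fiber.} On the dense open subset of $U$ where the rank is
maximal, the fibers of $\varphi$ have positive dimension at every point, by the
constant rank theorem. By (b), the fiber through $s$ has positive dimension too,
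so its smooth locus contains a connected complex submanifold $C\subset U$ of
positive dimension. Some coordinate $t_i$ is not constant on $C$. By the open
mapping theorem, there is a point $u\in C$ with $t_i(u)\in\Q(\sqrt{-1})$. The field
$\Q(u)$ is finite over $\Q(t_1(u),\dots,t_d(u))$, so its transcendence degree is
less than $d$. Finally, $\varphi(u)=\varphi(s)$ says that $M_u$ has Hodge
realization $H$.
\end{proof}

\subsection{The inequality}

\begin{thm}\label{thmmain}
If Conjecture \ref{conjperiod} holds, then the Hodge realization $H$ of any
Andr\'e motive over $\C$ satisfies $\trdeg H\ge\hcodim H$.
\end{thm}

\begin{proof}
By section \ref{secmotives}, there is a motive $M$ over a finitely generated field
$K\subset\C$ whose Hodge realization is isomorphic to $H$. Choose the pair $(K,M)$
with $\trdeg_\Q K$ minimal. Proposition \ref{propdescent} shows that
$\trdeg_\Q K\le\dim\m^{-1,1}$. Proposition \ref{propperiods} and
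\eqref{eqinclusion} now give
\[
\trdeg H\;\ge\;\dim\m_\C/F^0\m-\dim\m^{-1,1}
\;=\;\sum_{i\ge2}\dim\m^{-i,i}
\;\ge\;\sum_{i\ge2}\dim\g^{-i,i}\;=\;\hcodim H.\qedhere
\]
\end{proof}

\begin{rmk}\label{rmkfinal}
\begin{enumerate}[(i)]
\item The proofs also apply when $H$ is a direct sum of pure Hodge structures of
different weights. The weight decomposition is motivated and constant in
families, so one simply lets $\GL(H)$ and $\End(H)$ consist of the maps preserving
it, and takes the product of the flag varieties of the summands.
\item The motivic Galois group may a priori shrink when $M$ is replaced by $M_u$.
This causes no difficulty, since both propositions are applied to the same
minimal pair $(K,M)$.
\item If Hodge cycles are motivated, then $\m=\g$ and a motive over $\C$ is
determined by its Hodge realization. Under that hypothesis, Proposition
\ref{propdescent} therefore also recovers the descent statement
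\cite[Proposition 3.1]{Kreutz}: every pure motive over $\C$ has a model over a
field of transcendence degree at most $\dim\g^{-1,1}$.
\end{enumerate}
\end{rmk}

\end{document}
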